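\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Determination of convection terms from null controls]{Determination of convection terms and quasi-linearities from the null controls of a diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\pd_tu-\Delta u+A(x,t)\cdot\nabla u+q(x,t)u=0$ on $\Omega\times(0,T)$, with $\Omega$ a Lipschitz domain of $\R^n$, $n\geq2$, bounded measurable coefficients and zero initial data. We prove that the set of Dirichlet data for which $u(\cdot,T)=0$ determines $A$ and $q$ on the whole cylinder, up to the natural gauge. Consequently the coefficients are determined at all times, without any flux measurement, by observing the solutions at the single time $T$ on an arbitrarily small ball. On $\mathcal C^2$ domains we obtain a reconstruction formula: up to a gauge factor, $|u(x,t)|$ is the distance from the Dirichlet data of $u$ to the null controls, in an $L^1$ norm with Gaussian weight. The same final observations determine a general quasi-linear term $F(x,t,u,\nabla u)$ on all reachable states, up to a change of unknown. Finally, we construct smooth convection terms which are invisible to final observations when the Dirichlet data are confined to one face of a cylinder, even if all initial data are allowed.
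\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the problem}
Let $\Omega$ be a bounded connected Lipschitz domain of $\R^n$, $n\geq2$, let $T>0$, and put $Q=\Omega\times(0,T)$, $\Sigma=\pd\Omega\times(0,T)$. All functions are real valued. For $A\in L^\infty(Q)^n$ and $q\in L^\infty(Q)$ we write
$$P_{A,q}=\pd_t-\Delta+A\cdot\nabla+q .$$
For $g$ in $\W:=\{g\in H^1(Q):\ g(\cdot,0)=0\}$, the problem
\begin{equation}\label{ibvp}
\begin{cases}P_{A,q}u=0&\text{in }Q,\\ u(\cdot,0)=0&\text{in }\Omega,\\ u=g&\text{on }\Sigma\end{cases}
\end{equation}
has a unique weak solution $u^g\in L^2(0,T;H^1(\Omega))\cap\mathcal C([0,T];L^2(\Omega))$.

The usual inverse problem asks for $A$ and $q$ from the Dirichlet-to-Neumann (DN) map $g\mapsto\pd_\nu u^g|_\Sigma$. Its data record the flux during the entire time interval on which the coefficients are sought. We ask whether the coefficients can still be found when the system is observed only once the experiment is over. We allow ourselves very little even then, namely to test whether the final state is zero. Our data are thus the set of \emph{null controls}
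$$\K_{A,q}:=\{g\in\W:\ u^g(\cdot,T)=0\}.$$
We also study final observations for the quasi-linear problem
\begin{equation}\label{nl}
\begin{cases}\pd_tu-\Delta u+F(x,t,u,\nabla u)=0&\text{in }Q,\\ u(\cdot,0)=0&\text{in }\Omega,\\ u=g&\text{on }\Sigma.\end{cases}
\end{equation}

\subsection{Motivations}
In models of heat or mass transfer, $A$ is the velocity of the medium, $q$ is an absorption rate and $F$ is a nonlinear law of transport and reaction. Imposing a temperature or a concentration on the wall is a different task from monitoring the flux through it, and one may have only a final sample of the state. Moreover, the set $\K_{A,q}$ does not depend on the position or the calibration of the sensor. It is the kernel of every injective linear observation of $u^g(\cdot,T)$, so a result stated in terms of $\K_{A,q}$ applies to all such observations at once.

\subsection{Obstruction to uniqueness}
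Given two pairs $(A_j,q_j)$, $j=1,2$, we denote the corresponding objects by $P_j$, $u_j^g$, $\K_j$. We call the pairs \emph{gauge equivalent} if there is $\varphi\in L^\infty(0,T;W^{1,\infty}(\Omega))$, vanishing on $\Sigma$, such that
\begin{equation}\label{gauge}
A_2=A_1+2\nabla\varphi,\qquad q_2=q_1-\pd_t\varphi+\Delta\varphi-|\nabla\varphi|^2-A_1\cdot\nabla\varphi
\end{equation}
in the sense of distributions in $Q$. In that case $(\pd_t-\Delta)\varphi$ is bounded. By interior regularity we may compute almost everywhere, and we find $P_2(e^\varphi u_1^g)=0$. Since $e^\varphi u_1^g$ has the same initial and boundary values as $u_1^g$,
\begin{equation}\label{gauge2}u_2^g=e^\varphi u_1^g,\qquad g\in\W.\end{equation}
Hence $\K_1=\K_2$, and the gauge class is the most that null controls can determine.

\subsection{State of the art}
Isakov \cite{I1} proved the density of products of solutions of parabolic equations. This gives a time-dependent potential from data on the whole boundary of $Q$. Choulli and Kian \cite{CK} showed that lateral data suffice, with logarithmic stability. Our starting point is the work of Caro and Kian \cite{CaK}. They proved that the DN map determines the $2$-form $dA$ for bounded $A$ on a Lipschitz domain, and the gauge class under further assumptions on the differences of the coefficients.

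Later works reduce the part of the boundary on which the flux is measured. With Dirichlet data on all of $\Sigma$, Sahoo and Vashisth \cite{SV} use about half of $\pd\Omega$, and Buisson \cite{Bu} uses a neighborhood of the part illuminated from an exterior point. We refer to \cite{LP} for manifolds, to \cite{Fe} for variable diffusivity, and to \cite{FKU2} for the linearized problem on an arbitrary open part of the boundary. In all of these results the flux is measured throughout $(0,T)$.

Final observations are classical for time-independent coefficients, see \cite{I2}. For time-dependent ones, Alberola, Aroua and Caro \cite{AAC} recently proved that the initial-to-final map of the heat equation on $\R^n$ determines a super-exponentially decaying potential. In the time-independent self-adjoint case, the null controls correspond to boundary spectral data whose normalization is unknown. Such data arise in the study of wave equations with disjoint sources and receivers \cite{LO,KKLO}, by methods which require coefficients independent of time.

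The recovery of nonlinear terms by linearization goes back to Isakov \cite{I3}. In \cite{CaK}, information on $F(x,0,u,\nabla u)$ is obtained by varying the initial data. For zero initial data and flux measurements we mention \cite{KU,KLL} on semilinear terms and \cite{FKU1} on a class of quasi-linear equations.

\subsection{Main results for the linear problem}

\begin{Thm}\label{t1}
Let $A_j\in L^\infty(Q)^n$ and $q_j\in L^\infty(Q)$, $j=1,2$. Then $\K_{A_1,q_1}\subset\K_{A_2,q_2}$ if and only if $(A_1,q_1)$ and $(A_2,q_2)$ are gauge equivalent.
\end{Thm}

By unique continuation, the vanishing of the final state can be tested near a single point, or on a small part of the boundary. This leads to the following two results.

\begin{cor}\label{c1}
Let $x_*\in\Omega$. Assume that $(u_1^g-u_2^g)(\cdot,T)$ vanishes to infinite order at $x_*$ for all $g\in\W$. Then $(A_1,q_1)$ and $(A_2,q_2)$ are gauge equivalent. If moreover $q_1=q_2$ or $\nabla\cdot A_1=\nabla\cdot A_2$, then $(A_1,q_1)=(A_2,q_2)$.
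\end{cor}

\begin{cor}\label{c2}
Let $\gamma$ be a nonempty open subset of $\pd\Omega$ and let $0<\eps<T$. If $\pd_\nu(u_1^g-u_2^g)=0$ on $\gamma\times(T-\eps,T)$ for all $g\in\W$, then $(A_1,q_1)$ and $(A_2,q_2)$ are gauge equivalent on all of $Q$.
\end{cor}

On smoother domains the solutions can be computed from the null controls. Let $\Gamma(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. For $(x_0,t_0)\in Q$ we set
$$\norm{g}_{x_0,t_0}:=\int_0^{t_0}\!\!\int_{\pd\Omega}|g(x,t)|\,\frac{\Gamma(x-x_0,t_0-t)}{t_0-t}\,dS(x)dt,\qquad
\K_{A,q}^{t_0}:=\{k\in\K_{A,q}:\ k=0\text{ on }\pd\Omega\times(t_0,T)\}.$$

\begin{Thm}\label{t2}
Let $\Omega$ be $\mathcal C^2$, $A\in L^\infty(Q)^n$ and $q\in L^\infty(Q)$. For every $(x_0,t_0)\in Q$ there is $c(x_0,t_0)>0$ such that
\begin{equation}\label{formula}
\inf\big\{\norm{g-k}_{x_0,t_0}:\ k\in\K^{t_0}_{A,q}\big\}=c(x_0,t_0)\,|u^g(x_0,t_0)|,\qquad g\in\W.
\end{equation}
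\end{Thm}

In Section 5.4 we explain how to read off the gauge class from \eqref{formula}. Our last linear result shows that the Dirichlet data cannot be confined to an arbitrary part of the boundary, and that initial data are no substitute for them.

\begin{Thm}\label{t3}
Let $\Omega=(0,\pi)\times\Omega'$, with $\Omega'$ a bounded Lipschitz domain of $\R^{n-1}$, and let $\gamma_1=\{0\}\times\Omega'$, $\gamma_2=\{\pi\}\times\Omega'$. There is $A\in\mathcal C^\infty(\overline Q)^n$ with the following properties.
\begin{enumerate}
\item[(i)] For all initial data in $\mathcal C_0^\infty(\Omega)$ and all Dirichlet data in $\mathcal C^\infty_0(\gamma_1\times(0,T))$, the solutions of $P_{A,0}u=0$ and of the heat equation have the same value at $t=T$ and the same normal derivative on $\gamma_2\times(0,T)$.
\item[(ii)] The pairs $(0,0)$ and $(A,0)$ are not related by \eqref{gauge} for any smooth $\varphi$, whatever its values on $\Sigma$.
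\end{enumerate}
\end{Thm}

\subsection{Recovery of quasilinear terms}
Here $\Omega$ is smooth and $F=F(x,t,z,p)$ belongs to $\mathcal C^\infty(\overline Q\times\R\times\R^n)$. We fix $r>n+2$ and denote by $W^{2,1}_r$ the usual parabolic Sobolev space. Let $\X$ be the set of $g\in\mathcal C^\infty(\overline Q)$ vanishing near $t=0$. We say that $F$ is \emph{admissible} if \eqref{nl} has a solution in $W^{2,1}_r(Q)$ for each $g\in\X$. This solution is unique by the comparison principle. For instance $F$ is admissible when $\pd_zF$ and $\pd_pF$ are bounded; see \cite[Chapter V]{LSU} for conditions allowing quadratic growth in $p$.

\begin{Thm}\label{t4}
Let $F_1,F_2$ be admissible, with solutions $u_1^g,u_2^g$, and let $\omega\subset\Omega$ be nonempty and open. Assume that
\begin{equation}\label{snap}u_1^g(\cdot,T)=u_2^g(\cdot,T)\quad\text{in }\omega,\qquad g\in\X.\end{equation}
Then $\mathcal R=\{(x,t,u_1^g(x,t)):\ (x,t)\in Q,\ g\in\X\}$ is open, and there is $\Psi\in\mathcal C^\infty(\mathcal R)$ such that $\Psi_z>0$ and $u_2^g=\Psi(x,t,u_1^g)$ for all $g\in\X$. At every point $(x,t,z,p)=(x,t,u_1^g(x,t),\nabla u_1^g(x,t))$ we have
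\begin{equation}\label{law}
F_2(x,t,\Psi,\nabla_x\Psi+\Psi_zp)=\Psi_zF_1(x,t,z,p)-\Psi_t+\Delta_x\Psi+2p\cdot\nabla_x\Psi_z+\Psi_{zz}|p|^2.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] If $\pd_zF_1$ and $\pd_pF_1$ are bounded, then $\mathcal R=Q\times\R$ and \eqref{law} holds on all of $Q\times\R\times\R^n$.
\item[(ii)] If $F_j(x,t,0,0)=0$ for $j=1,2$, and if $F_1,F_2$ are both independent of $z$ or both independent of $p$, then $\Psi=z$, so that \eqref{law} reads $F_1=F_2$.
\end{enumerate}
\end{Thm}

The function $\Psi$ cannot be removed in general. Indeed, the data are preserved by every change of unknown $u\mapsto\Psi(x,t,u)$ which is the identity for $(x,t)$ outside a compact subset of $Q$.

\subsection{Comments about our results}
To our knowledge, Theorem \ref{t1} is the first result on a bounded domain in which general time-dependent parabolic coefficients are determined on a time interval during which nothing is observed. No continuity in time is assumed. Already for the full DN map, Corollary \ref{c2} gives the gauge class of bounded coefficients without the additional regularity and boundary conditions on $A_1-A_2$ used in \cite{CaK}. Compared with \cite{SV,Bu}, it places no geometric condition on $\gamma$ and uses only the final part of the time interval.

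Theorem \ref{t1} also has a passive interpretation. By duality, $\K_{A,q}$ is the annihilator of the boundary fluxes of all solutions of the adjoint equation which vanish on $\Sigma$. After reversing time, these are the free decays of a Fokker--Planck equation. The collection of their fluxes therefore determines the gauge class, even if one does not know which initial state produced which flux.

Theorem \ref{t3} shows that the result of \cite{AAC} has no analogue on general bounded domains, since the proof also produces an invisible potential. It shows as well that \cite[Corollary 1.3]{CaK}, on arbitrary input and output sets, fails without its assumption that the coefficients agree near the boundary. For time-independent potentials and transmission data alone, non-uniqueness on an interval was known \cite{Ra}.

Our results have the following limits. The principal part is the Laplacian, the Dirichlet data range over all of $\Sigma$, and we prove no stability estimate. We take $q$ bounded, whereas \cite{CaK} recovers $dA$ in the presence of more singular zero order terms.

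The proof uses neither geometric optics solutions nor the X-ray transform. By null controllability, a functional which annihilates the null controls is represented by a solution $w$ of an adjoint equation, supported in $\overline\Omega$, which a priori may grow like $e^{C/(t_0-t)}$ as $t\to t_0$. The main point is a Liouville-type theorem, Proposition \ref{liou}. It states that if the source is bounded by the heat kernel centered at $x_0$, with the exact constant $1/4$, then $w$ converges to a multiple of $\delta_{x_0}$. The functional is therefore evaluation at $(x_0,t_0)$.

Several ingredients come from earlier work. The identification of interior points with Poisson kernels is the Poisson embedding of \cite{LLS}. Passing from the Green function of one operator to a solution of the other is related to the mixed Green kernels used for the anisotropic Calder\'on problem in \cite{OA}. Carleman estimates with Gaussian weights are a standard tool in backward uniqueness and in uncertainty principles \cite{ESS,EKPV}, and parabolic Carleman estimates with sources in $H^{-1}$ appear in \cite{IY}. Theorem \ref{t3} combines the binary Darboux transformation \cite{MS} with Tychonoff's solutions of the heat equation \cite{Ty}.

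\subsection{Outline}
Section 2 collects known facts and three lemmas on the direct problem. Section 3 contains the Carleman estimates, and Section 4 the Liouville-type theorem. Theorems \ref{t1} and \ref{t2} and the corollaries are proved in Section 5, Theorem \ref{t4} in Section 6, and Theorem \ref{t3} in Section 7.

\section{Preliminary results}

We fix an open ball $B\supset\overline\Omega$ and an open ball $\mathcal O$ with closure in $B\setminus\overline\Omega$. Coefficients are extended by zero outside $Q$, and $P=P_{A,q}$. We freely use the maximum principle, the Harnack inequality and the $W^{2,1}_r$ estimates, see \cite{LSU}. Since $r>n+2$, a function in $W^{2,1}_r$ is $\frac12$-H\"older in $t$ and has a continuous spatial gradient. In particular $(u^g,\nabla u^g)(x_0,t_0)$ depends continuously on $g\in\W$ for $(x_0,t_0)\in Q$. Note that $\X$ is dense in $\W$. We also use the following results.

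\smallskip
\noindent\textbf{(BU)} \emph{Backward uniqueness} \cite{LM}. If $Pu=0$ in $\Omega\times(s,T)$, $u=0$ on $\pd\Omega\times(s,T)$ and $u(\cdot,T)=0$, then $u=0$ in $\Omega\times(s,T)$.

\smallskip
\noindent\textbf{(UC)} \emph{Unique continuation} \cite{AV}. If $Pu=0$ in $D\times(s,s')$, with $D$ open and connected, and if $u(\cdot,t)$ vanishes to infinite order at a point of $D$ for some $t\in(s,s')$, then $u(\cdot,t)=0$ in $D$. For solutions of Dirichlet problems with data in $\W$ this applies also at $t=T$, since they can be continued beyond $T$.

\smallskip
\noindent\textbf{(NC)} \emph{Null controllability} \cite{IY,DFGZ}. For $0\leq s<s'\leq T$ and $\phi\in L^2(B)$ there is $f\in L^2(\mathcal O\times(s,s'))$, with $\norm{f}_{L^2}\leq e^{C/(s'-s)}\norm{\phi}_{L^2}$, such that the solution of $PY=f$ in $B\times(s,s')$, $Y=0$ on $\pd B$, $Y(\cdot,s)=\phi$ satisfies $Y(\cdot,s')=0$. The constant $C$ depends only on $B$, $\mathcal O$, $T$ and a bound for the coefficients.

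\smallskip
\noindent\textbf{(GB)} \emph{Gaussian bounds}. For $0<t-s\leq T$, the fundamental solution of $P_{A,0}$ on $\R^n$ is at most $C(t-s)^{-n/2}$, with $C$ depending only on $n$, $T$ and $\norm{A}_{L^\infty}$ \cite{Ar}. If $\Omega$ is $\mathcal C^2$ and $d(y)=\mathrm{dist}(y,\pd\Omega)$, the Dirichlet Green function of $P$ in $Q$ satisfies \cite{Ri,CKP}
$$0\leq G(x,t;y,s)\leq C\,d(y)\,(t-s)^{-(n+1)/2}e^{-c|x-y|^2/(t-s)}.$$
A bounded $q$ only changes $C$, by the maximum principle.

\smallskip
By a \emph{trajectory} of $P$ on $(s,T)$ we mean a function $Y\in W^{2,1}_2(B\times(s,T))$, vanishing on $\pd B$, such that $PY=0$ for $x$ in a neighborhood of $\overline\Omega$. A \emph{test solution} is a trajectory on $(0,T)$ with $Y(\cdot,0)=0$. By interior regularity a test solution belongs to $\W\cap W^{2,1}_r(Q)$, and $u^Y=Y$ in $Q$.

\begin{lem}\label{jets}
Let $(x_0,t_0)\in Q$. For every $\theta\in\R^{1+n}$ there is a test solution with $(Y,\nabla Y)(x_0,t_0)=\theta$ and $\norm{Y}_{W^{2,1}_r(Q)}\leq C|\theta|$. The constant $C$ depends on $A,q$ only through a bound for their $L^\infty$ norms.
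\end{lem}
\begin{proof}
Fix $\chi\in\mathcal C_0^\infty(B)$ equal to $1$ near $x_0$. For $\theta=(\theta_0,\theta')$ put $\phi=\chi(x)(\theta_0+\theta'\cdot(x-x_0))$. Let $Z$ solve $PZ=0$ in $B$, $Z=0$ on $\pd B$, $Z(\cdot,t_0-\tau)=\phi$. Since $|P(Z-\phi)|\leq C|\theta|$, the $W_r^{2,1}$ estimate gives
$$|(Z,\nabla Z)(x_0,t_0)-\theta|\leq C\tau^{1/r}|\theta|\leq|\theta|/2$$
for a fixed small $\tau$. Thus the linear map $\theta\mapsto(Z,\nabla Z)(x_0,t_0)$ has an inverse of norm at most $2$. By (NC) there is a trajectory $Z'$ with the same value at $t_0-\tau$ which vanishes for $t\geq t_0-\tau/2$. Then $Y=Z-Z'$, extended by zero to $t<t_0-\tau$, is a test solution equal to $Z$ near $t=t_0$. The bound follows from (NC) and interior estimates.
\end{proof}

For $(x_0,t_0)\in Q$ we write $v(x,t)=G(x_0,t_0;x,t)$ and $\Gamma_0(x,t)=\Gamma(x-x_0,t_0-t)$. If $z$ is a weak solution of $Pz=f\in L^\infty(Q)$ with zero initial and boundary values, then
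\begin{equation}\label{green}z(x_0,t_0)=\int_0^{t_0}\!\!\int_\Omega vf\,dxdt .\end{equation}
The same holds if $f\in L^2(Q)$ vanishes near $t=t_0$. We need the exact constant in the Gaussian bound for $v$.

\begin{lem}\label{gauss}
We have $0\leq v\leq C\Gamma_0$ in $\Omega\times(0,t_0)$.
\end{lem}
\begin{proof}
Let $t<t_0$, $\tau=t_0-t$ and $0\leq\phi\in\mathcal C_0^\infty(\Omega)$. Let $Z$ solve $PZ=0$ on $\R^n$ with $Z(\cdot,t)=\phi$. By the maximum principle, $\int v(\cdot,t)\phi\leq Z(x_0,t_0)$. For $\eta\in\R^n$, the function
$$\tilde Z(x,s)=e^{-\eta\cdot x+|\eta|^2s}Z(x-2s\eta,t+s)$$
solves $P_{\tilde A,\tilde q+\tilde A\cdot\eta}\tilde Z=0$, where $(\tilde A,\tilde q)(x,s)=(A,q)(x-2s\eta,t+s)$. If $|\eta|\tau\leq\mathrm{diam}\,\Omega$, the zero order term changes positive solutions by a bounded factor during the time $\tau$. Hence (GB) gives $\tilde Z(\cdot,\tau)\leq C\tau^{-n/2}\|\tilde Z(\cdot,0)\|_{L^1}$, with $C$ independent of $\eta$. Evaluating at $x_0+2\tau\eta$, and using that $\phi$ is arbitrary, we get
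$$v(y,t)\leq C\tau^{-n/2}e^{\eta\cdot(x_0-y)+|\eta|^2\tau}.$$
It remains to take $\eta=(y-x_0)/2\tau$.
\end{proof}

\begin{lem}\label{poisson}
If $\Omega$ is $\mathcal C^2$, then $|u^g(x_0,t_0)|\leq C\norm{g}_{x_0,t_0}$ for all $g\in\W$.
\end{lem}
\begin{proof}
Let $\tau=t_0-t$ and $h=\tau^2/2T\leq\tau/2$. For $x,y\in\Omega$, Lemma \ref{gauss} gives $v(x,t+h)\leq C\Gamma_0(y,t)e^{C|x-y|/\tau}$. Together with (GB) this yields
$$v(y,t)=\int_\Omega v(x,t+h)G(x,t+h;y,t)\,dx\leq C\,d(y)\,\Gamma_0(y,t)/\tau .$$
By density we may assume $g\in\X$, so that $u=u^g\in W^{2,1}_r(Q)$. Let $\chi_\eps=\chi(d/\eps)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Then $P(\chi_\eps u)$ is supported in $\{d\leq\eps\}$ and is bounded by $C\eps^{-2}|u|+C\eps^{-1}|\nabla u|$. By \eqref{green}, for small $\eps$,
$$|u(x_0,t_0)|\leq \frac C\eps\int_0^{t_0}\!\!\int_{\{d<\eps\}}(|u|+\eps|\nabla u|)\frac{\Gamma_0}{t_0-t}\,dxdt .$$
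The right hand side tends to $C\norm{g}_{x_0,t_0}$ as $\eps\to0$.
\end{proof}

\section{Carleman estimates}

In this section and the next we assume $0\in\Omega$. Let $0<t_1\leq1/2$. For $0<t<2t_1$ we consider the weight
$$\Phi(x,t)=\Big(\frac1{4t}+\alpha(t)\Big)|x|^2-\psi(t),$$
where $(\alpha,\psi)$ is of one of the two forms
\begin{align}
&\alpha=\eps/t,&&\psi=\beta t^{-1-\eps/2}+b/t,&&0<\eps\leq1,\quad\beta,b\geq0,\label{w1}\\
&\alpha=\lambda,&&\psi=b/t-N\log t,&&0<2\lambda t_1\leq1,\quad b,N\geq0.\label{w2}
\end{align}
In both cases a direct computation gives
\begin{equation}\label{cond}
\alpha t\leq1,\qquad\psi'\leq0,\qquad|\psi''|\leq3|\psi'|/t,\qquad\psi''+2\psi'/t\leq\alpha|\psi'|/2 .
\end{equation}
We set
$$\Theta=\Big(\frac{|x|^2}{t^2}+\frac1t+|\psi'|\Big)^{1/2},\qquad\varrho=t\,\Theta\,e^\Phi .$$
Then $\Theta\geq1$ and $\alpha\leq\Theta^2$. Moreover, with an absolute constant $C$,
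\begin{equation}\label{slow}
|\pd_t\log\varrho|+|\nabla\log\varrho|^2+|\nabla\log\Theta|^2\leq C\Theta^2 .
\end{equation}

\begin{prop}\label{car1}
If $w\in W^{2,1}_2$ has compact support in $\R^n\times(0,2t_1)$, then
$$\iint\alpha\varrho^2w^2\,dxdt\leq2\iint t^2e^{2\Phi}|(\pd_t-\Delta)w|^2\,dxdt.$$
\end{prop}
\begin{proof}
We may assume that $w$ is smooth. Put $z=e^\Phi w$, $a=\frac1{4t}+\alpha$ and $\kappa=a'+4a^2$. Then $e^\Phi(\pd_t-\Delta)w=\mathcal Sz+\mathcal Az$, where
$$\mathcal S=-\Delta-\kappa|x|^2+\psi',\qquad\mathcal A=\pd_t+4a\,x\cdot\nabla+2na .$$
With norms and scalar products in $L^2(\R^n)$, integration by parts in $x$ gives
$$2\langle\mathcal Sz,\mathcal Az\rangle=\frac d{dt}\langle\mathcal Sz,z\rangle+8a\norm{\nabla z}^2+(\kappa'+8a\kappa)\norm{xz}^2-\psi''\norm z^2 .$$
We multiply by $t^2$ and integrate in $t$. Since
\begin{equation}\label{Szz}\langle\mathcal Sz,z\rangle=\norm{\nabla z}^2-\kappa\norm{xz}^2-|\psi'|\norm z^2,\end{equation}
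we obtain
$$2\int t^2\langle\mathcal Sz,\mathcal Az\rangle dt=\int t^2\Big[8\alpha\norm{\nabla z}^2+\Big(\kappa'+8a\kappa+\frac{2\kappa}t\Big)\norm{xz}^2-\Big(\psi''+\frac{2\psi'}t\Big)\norm z^2\Big]dt .$$
We have $\kappa=(\eps+4\eps^2)/t^2$ in case \eqref{w1} and $\kappa=2\lambda/t+4\lambda^2$ in case \eqref{w2}. In both cases $\kappa\geq\alpha/t$ and $\kappa'\geq-2\kappa/t$. As $8a\geq2/t$, the coefficient of $\norm{xz}^2$ is at least $2\alpha/t^2$. By \eqref{cond},
\begin{equation}\label{car1a}
\int t^2\norm{\mathcal Sz+\mathcal Az}^2dt\geq\int t^2\Big[\norm{\mathcal Sz}^2+8\alpha\norm{\nabla z}^2+\frac{2\alpha}{t^2}\norm{xz}^2-\frac\alpha2|\psi'|\norm z^2\Big]dt .
\end{equation}
Expanding $\norm{2\nabla z+xz/t}^2\geq0$ gives
$$4\norm{\nabla z}^2+t^{-2}\norm{xz}^2\geq2t^{-1}\norm z^2 .$$
From \eqref{Szz} and $\alpha t\leq1$ we get
$$\norm{\mathcal Sz}^2+\alpha\norm{\nabla z}^2\geq\alpha|\psi'|\norm z^2-\frac\alpha{4t}\norm z^2 .$$
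Hence the bracket in \eqref{car1a} is at least $\frac\alpha2\norm{\Theta z}^2$, which proves the estimate.
\end{proof}

The adjoint of $P$ contains the term $\nabla\cdot(Aw)$, and Theorem \ref{t2} involves sources carried by $\pd\Omega$. We therefore extend the estimate to such right hand sides.

\begin{prop}\label{car2}
Let $w\in L^2(0,t_1;H^1(\R^n))$, $F\in L^2(\Omega\times(0,t_1))^n$, $f\in L^2(\Omega\times(0,t_1))$ and $\mu\in L^2(\pd\Omega\times(0,t_1))$ be supported in a compact subset of $\overline\Omega\times(0,t_1)$. Assume that
\begin{equation}\label{eqw}(\pd_t-\Delta)w=\nabla\cdot F+f+\mu\,dS\quad\text{in }\R^n\times(0,t_1).\end{equation}
Then, with $C_0$ depending only on $\Omega$ and $B$,
$$\iint\alpha\varrho^2w^2\,dxdt\leq C_0\iint\varrho^2(|F|^2+f^2)\,dxdt+C_0\int\!\!\int_{\pd\Omega}\varrho^2\Theta^{-1}\mu^2\,dSdt .$$
\end{prop}
\begin{proof}
Let $E$ denote the sum of the two integrals on the right. For a constant $K>0$, let $w_1$ be the weak solution of
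$$(\pd_t-\Delta+K\Theta^2)w_1=\nabla\cdot F+\mu\,dS\quad\text{in }B\times(0,2t_1)$$
which vanishes on $\pd B$ and for $t$ near $0$. The trace inequality for $W^{1,1}(\Omega)$ and \eqref{slow} give
$$\int_{\pd\Omega}\varrho^2\Theta w_1^2\,dS\leq C\int_\Omega\varrho^2(|\nabla w_1|^2+\Theta^2w_1^2)\,dx .$$
We test the equation with $\varrho^2w_1$. By \eqref{slow}, the terms in which a derivative falls on $\varrho$ are absorbed when $K$ is a large enough absolute constant. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{car2a}\iint\varrho^2(|\nabla w_1|^2+\Theta^2w_1^2)\,dxdt\leq CE .\end{equation}
Let $\chi=\chi_1(x)\chi_2(t/t_1)$, where $\chi_1\in\mathcal C_0^\infty(B)$ equals $1$ near $\overline\Omega$ and $\chi_2\in\mathcal C_0^\infty(-2,2)$ equals $1$ on $[0,1]$. The function $w-\chi w_1$ has compact support, and the terms $\nabla\cdot F+\mu\,dS$ cancel in its equation:
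$$|(\pd_t-\Delta)(w-\chi w_1)|\leq|f|+C\Theta^2|w_1|+C|\nabla w_1| .$$
In particular $w-\chi w_1\in W^{2,1}_2$. Proposition \ref{car1} and \eqref{car2a} give $\iint\alpha\varrho^2|w-\chi w_1|^2\leq CE$. Since $\alpha\leq\Theta^2$, \eqref{car2a} also gives $\iint\alpha\varrho^2w_1^2\leq CE$.
\end{proof}

\section{Solutions with Gaussian sources}

The following proposition is the main step of the paper.

\begin{prop}\label{liou}
Let $0\in\Omega$ and $T_0>0$. Let $w\in L^2_{loc}((0,T_0];H^1(\R^n))\cap\mathcal C((0,T_0];L^2(\R^n))$ solve \eqref{eqw} in $\R^n\times(0,T_0)$, where $w$, $F$, $f$ vanish for $x\notin\overline\Omega$. Assume that, for some $M>0$,
\begin{equation}\label{hyp}
|F|+|f|\leq M(|w|+\Gamma),\qquad|\mu|\leq M\Gamma/t,\qquad\norm{w(\cdot,t)}_{L^2}\leq e^{M/t}.
\end{equation}
Then, as $t\to0$, the integral $\int w(x,t)dx$ has a finite limit and $\int(|x|+\sqrt t)|w(x,t)|dx\to0$.
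\end{prop}

We first replace the exponential bound in \eqref{hyp} by a polynomial bound for $w/\Gamma$. We then exclude singularities of positive order, such as $\nabla\delta_0$.

\subsection{Removal of the exponential growth}

\begin{lem}\label{poly}
Under the assumptions of Proposition \ref{liou}, for all small $\tau>0$ there is $t'\in(\tau/2,\tau)$ such that
\begin{equation}\label{L1}\int_\Omega\frac{|w(x,t')|}{\Gamma(x,t')}\,dx\leq C\tau^{-3/5}.\end{equation}
\end{lem}
\begin{proof}
Let $\lambda=4C_0M^2+1$ and $t_1<T_0$. Consider a weight from Section 3 such that
\begin{equation}\label{apriori}\alpha\geq\lambda\ \text{ on }(0,t_1),\qquad\int_0^{t_1}\!\!\int t^{-2}\varrho^2w^2\,dxdt<\infty.\end{equation}
Choose $\zeta_k\in\mathcal C_0^\infty(0,t_1)$ with values in $[0,1]$, equal to $1$ on $[1/k,t_1/2]$, and satisfying $|\zeta_k'|\leq C/t$. We apply Proposition \ref{car2} to $\zeta_kw$. By the choice of $\lambda$, the terms $M|w|$ in \eqref{hyp} are absorbed by the left hand side. The contribution of $\zeta_k'w$ on $(0,1/k)$ tends to zero by \eqref{apriori}. Finally $\Theta^{-1}\leq Ct$ on $\pd\Omega$, because $0\in\Omega$. Letting $k\to\infty$ we obtain
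\begin{equation}\label{abs}
\int_0^{t_1/2}\!\!\int\varrho^2w^2\,dxdt\leq C\int_0^{t_1}\sup_{x\in\overline\Omega}(\varrho\Gamma)^2\,\frac{dt}t+C\int_{t_1/2}^{t_1}\int\varrho^2w^2\,dxdt,
\end{equation}
where $C$ does not depend on $\psi$. We use this inequality twice.

First take \eqref{w1} with $t_1\leq\eps/\lambda$, $0<\beta\leq1$ and $b=2\eps R^2$, where $R=\sup_\Omega|x|$. Condition \eqref{apriori} holds, since $\beta t^{-1-\eps/2}$ dominates every multiple of $1/t$ as $t\to0$. On $\overline\Omega$ we have $(\varrho\Gamma)^2\leq Ct^{-n-1}e^{-2\eps R^2/t}$, so the right hand side of \eqref{abs} is bounded uniformly in $\beta$. Letting $\beta\to0$, Fatou's lemma shows that $t\,e^{|x|^2/2t-4\eps R^2/t}w^2$ is integrable near $t=0$. As $\eps$ is arbitrary,
\begin{equation}\label{subexp}\int_0^{T_0}\!\!\int e^{|x|^2/2t-b/t}w^2\,dxdt<\infty\quad\text{for every }b>0.\end{equation}

Next take \eqref{w2} with $t_1\leq1/(2\lambda)$, $0<b\leq1$ and $2N=n+\frac1{10}$. Now
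$$\varrho^2=\big(|x|^2+(N+1)t+b\big)\,t^{2N}e^{|x|^2/2t+2\lambda|x|^2-2b/t},$$
so \eqref{apriori} follows from \eqref{subexp}. On $\overline\Omega$ we have $(\varrho\Gamma)^2\leq Ct^{1/10}$, uniformly in $b$. Letting $b\to0$ in \eqref{abs}, we get
$$\int_0^{t_1/2}\!\!\int_\Omega t^{1/10}(|x|^2+t)\Big|\frac w\Gamma\Big|^2dxdt<\infty .$$
Since $n\geq2$, we have $\int_\Omega(|x|^2+t)^{-1}dx\leq Ct^{-1/10}$. By the Cauchy--Schwarz inequality, $t^{1/5}\norm{w/\Gamma}_{L^1(\Omega)}^2$ is integrable near $t=0$. This implies \eqref{L1}.
\end{proof}

\subsection{Proof of Proposition \ref{liou}}
For a function or measure $h$ on $\R^n$ we put $\norm h_s=\int e^{|x|/\sqrt s}|h|$. We write $w(t)=w(\cdot,t)$ and
$$m(t)=1+\norm{w(t)}_t .$$
It suffices to prove that
\begin{equation}\label{goal}m(t)<t^{-1/3}\quad\text{for all small }t.\end{equation}
Indeed, $\int(|x|+\sqrt t)|w|\,dx\leq\sqrt t\,m(t)$, and the derivative of $\int w\,dx$ is $\int f\,dx+\int_{\pd\Omega}\mu\,dS=O(m(t))$.

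We use Duhamel's formula
\begin{equation}\label{duh}
w(t)=\Gamma(t-s)*w(s)+\int_s^t\big[\nabla\Gamma(t-\sigma)*F(\sigma)+\Gamma(t-\sigma)*(f(\sigma)+\mu(\sigma)dS)\big]d\sigma .
\end{equation}

\emph{Step 1: a doubling sequence.} The norm $\norm\cdot_s$ is submultiplicative for convolution. For $0<t\leq4s$ we have $\norm{\Gamma(t)}_s\leq C$ and $\norm{\nabla\Gamma(t)}_s\leq Ct^{-1/2}$. For $s\leq\sigma\leq4s$, \eqref{hyp} and the fact that $0\notin\pd\Omega$ give
$$\norm{F(\sigma)}_s+\norm{f(\sigma)}_s+\norm{\mu(\sigma)dS}_s\leq C(1+\norm{w(\sigma)}_s).$$
So for $s\leq t\leq4s$ the integral in \eqref{duh} has norm at most $C\sqrt s\sup_{[s,4s]}(1+\norm w_s)$. For small $s$ it follows that
\begin{equation}\label{step}
m(t)\leq Cm(s)\quad(s\leq t\leq4s),\qquad\norm{w(4s)-\Gamma(3s)*w(s)}_s\leq C\sqrt s\,m(s).
\end{equation}
Since $e^{|x|/\sqrt t}\,\Gamma\leq Ct^{-n/2}$, Lemma \ref{poly} and \eqref{step} give $m(t)\leq Ct^{-n}$ for small $t$.

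Suppose that \eqref{goal} fails. Starting from an arbitrarily small $t$ with $m(t)\geq t^{-1/3}$, replace $t$ by $t/4$ as long as $m(t/4)>8^nm(t)$. This preserves the inequality $m(t)\geq t^{-1/3}$, and the procedure stops because $m(t)\leq Ct^{-n}$. We obtain $t_k\to0$ such that
\begin{equation}\label{doubling}m_k:=m(t_k)\geq t_k^{-1/3},\qquad m(t_k/4)\leq8^nm_k.\end{equation}

\emph{Step 2: a nonzero limit.} Put $W_k(x)=m_k^{-1}t_k^{n/2}w(\sqrt{t_k}\,x,t_k)$. Its norm in $L^1(e^{|x|}dx)$ is $1-m_k^{-1}$, which tends to $1$. By \eqref{step} with $s=t_k/4$ and by \eqref{doubling}, we have $W_k=\Gamma(3/4)*V_k+o(1)$ in this space, where $V_k$ is bounded in $L^1(e^{2|x|}dx)$. The functions $\Gamma(3/4)*V_k$ and their gradients are bounded in $L^1(e^{2|x|}dx)$. Hence a subsequence of $W_k$ converges in $L^1(e^{|x|}dx)$ to some $W\neq0$.

\emph{Step 3: the Laplace transform of the limit.} Let $E_\eta(x,t)=e^{\eta\cdot x-|\eta|^2t}$ and
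$$I(\eta,t)=\int E_\eta w\,dx,\qquad J(\eta,t)=1+\int E_\eta|w|\,dx .$$
Fix a small $\delta>0$ with $4\delta\leq\mathrm{dist}(0,\pd\Omega)$. Let $t_k'$ be given by Lemma \ref{poly} with $\tau=\delta\sqrt{t_k}$. For large $k$ we have $t_k<t_k'$. We consider $|\eta|\leq t_k^{-1/2}$ and $t_k\leq t\leq t_k'$, so that $|\eta|t\leq\delta$.

The identity $E_\eta\Gamma(x,t)=\Gamma(x-2t\eta,t)$ gives, for all $t>0$,
$$\int E_\eta\Gamma\,dx=1,\qquad\int E_\eta|\nabla\Gamma|\,dx\leq|\eta|+Ct^{-1/2}.$$
In our range of $\eta$ and $t$ it also gives $\int_{\pd\Omega}E_\eta|\mu|\,dS\leq C$. From \eqref{duh} and \eqref{hyp} we deduce
$$\sup_{[t_k,t_k']}J(\eta,\cdot)\leq J(\eta,t_k)+C\Big(\delta+\sqrt{t_k'}\Big)\sup_{[t_k,t_k']}J(\eta,\cdot).$$
Here and below $C$ is independent of $\delta$, $k$ and $\eta$. As $J(\eta,t_k)\leq m_k$, the supremum is at most $2m_k$ for small $\delta$ and large $k$. Since $E_\eta$ solves the backward heat equation,
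$$\pd_tI=\int E_\eta(f-\eta\cdot F)\,dx+\int_{\pd\Omega}E_\eta\mu\,dS=O\big((1+|\eta|)m_k\big).$$
Therefore, for large $k$,
\begin{equation}\label{almost}|I(\eta,t_k')-I(\eta,t_k)|\leq C\delta m_k.\end{equation}
On the other hand $\int_{\R^n}E_\eta\,d\eta=(2t)^{-n}/\Gamma$. By \eqref{L1} and \eqref{doubling},
\begin{equation}\label{small}
\int_{\R^n}\big|I(\xi/\sqrt{t_k},t_k')\big|\,d\xi\leq\frac{t_k^{n/2}}{(2t_k')^n}\int\frac{|w(x,t_k')|}{\Gamma(x,t_k')}\,dx\leq C\delta^{-n-1}t_k^{-3/10}=o(m_k).
\end{equation}
Finally, $m_k^{-1}I(\xi/\sqrt{t_k},t_k)$ converges to $e^{-|\xi|^2}\int e^{\xi\cdot x}W\,dx$, uniformly for $|\xi|\leq1$. Combining \eqref{almost} and \eqref{small} we get
$$\int_{|\xi|<1}e^{-|\xi|^2}\Big|\int e^{\xi\cdot x}W(x)\,dx\Big|\,d\xi\leq C\delta .$$
The function $W$ does not depend on $\delta$, so its Laplace transform vanishes on the real unit ball. This transform is holomorphic for $|\mathrm{Re}\,\xi|<1$, hence the Fourier transform of $W$ vanishes. This contradicts $W\neq0$ and proves \eqref{goal}.\qed

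\section{Recovery from the null controls}

\subsection{Functionals annihilating the null controls}
Fix $(x_0,t_0)\in Q$. Let $F_0$, $f_0$ be defined on $\Omega\times(0,t_0)$ and $\mu$ on $\pd\Omega\times(0,t_0)$, with
\begin{equation}\label{sources}|F_0|+|f_0|\leq C\Gamma_0,\qquad|\mu|\leq C\Gamma_0/(t_0-t).\end{equation}
For $0\leq s<s_1\leq t_0$ we set
$$\ell_s^{s_1}(Y)=\int_s^{s_1}\Big(\int_\Omega(F_0\cdot\nabla Y+f_0Y)\,dx+\int_{\pd\Omega}\mu Y\,dS\Big)dt,\qquad\ell=\ell_0^{t_0}.$$
Let $\mathcal N_P(t_0)$ be the set of $Y\in\W$ which solve $PY=0$ in $Q$ and vanish for $t\geq s'$, for some $s'<t_0$.

\begin{prop}\label{point}
If $\ell$ vanishes on $\mathcal N_P(t_0)$, there is $c\in\R$ such that $\ell(Y)=c\,Y(x_0,t_0)$ for every test solution $Y$ of $P$.
\end{prop}
\begin{proof}
Let $0\leq s<t_0$ and $\phi\in H^1_0(B)$. By (NC) there is a trajectory $Y$ on $(s,T)$ with $Y(s)=\phi$ which vanishes from some time $s'<t_0$ on. If $\phi=0$ in $\Omega$, then $Y|_{\Omega\times(s,T)}$, extended by zero to $t<s$, belongs to $\mathcal N_P(t_0)$, so $\ell_s^{t_0}(Y)=0$. By linearity, $\ell_s^{t_0}(Y)$ depends only on $\phi|_\Omega$, and not on the choice of $Y$. Choosing $s'=(s+t_0)/2$, we get from (NC), the energy estimate and \eqref{sources}
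$$|\ell_s^{t_0}(Y)|\leq e^{C/(t_0-s)}\norm\phi_{L^2(B)}.$$
Hence there is $w(s)\in L^2(B)$, vanishing outside $\overline\Omega$, such that
$$\ell_s^{t_0}(Y)=\int_Bw(s)\phi\,dx,\qquad\norm{w(s)}_{L^2}\leq e^{C/(t_0-s)}.$$

Now let $Y$ be any trajectory on $(s,T)$ and let $s<s_1<t_0$. After the time $s_1$ we may replace $Y$ by a trajectory with the same value at $s_1$ which is driven to zero before $t_0$. Applying the definition of $w$ at the times $s$ and $s_1$, we find
\begin{equation}\label{transp}\int_Bw(s)Y(s)\,dx-\int_Bw(s_1)Y(s_1)\,dx=\ell_s^{s_1}(Y).\end{equation}
Consider the weak solution $\tilde w$ of
$$-\pd_t\tilde w-\Delta\tilde w=\nabla\cdot(A\tilde w-F_0)+f_0-q\tilde w+\mu\,dS\quad\text{in }B\times(0,s_1),$$
with $\tilde w=0$ on $\pd B$ and $\tilde w(s_1)=w(s_1)$, where $F_0$, $f_0$ are extended by zero. It also satisfies \eqref{transp} whenever $PY=0$ in $B$. For such $Y$ the value $Y(s)\in H_0^1(B)$ is arbitrary, so $w=\tilde w$ on $[0,s_1]$.

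Since $s_1<t_0$ is arbitrary, the function $(x,t)\mapsto w(x_0+x,t_0-t)$, extended by zero, satisfies the assumptions of Proposition \ref{liou} on $\Omega-x_0$. Let $-c$ be the limit of $\int w(s)dx$ as $s\to t_0$. A test solution satisfies
$$|Y(x,s)-Y(x_0,t_0)|\leq C\big(|x-x_0|+\sqrt{t_0-s}\big),\qquad x\in\Omega,\ s<t_0,$$
so that $\int w(s)Y(s)dx\to-c\,Y(x_0,t_0)$. We conclude by taking $s=0$ and $s_1\to t_0$ in \eqref{transp}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
One implication is \eqref{gauge2}. For the other we only use the following consequence of $\K_1\subset\K_2$:
\begin{equation}\label{H}u_2^Y(\cdot,T)=0\quad\text{for all }Y\in\mathcal N_{P_1}(t_0)\text{ and all }t_0<T.\end{equation}
Fix $(x_0,t_0)\in Q$, let $v$ be the Green function of $P_2$ with pole $(x_0,t_0)$, and take
$$F_0=v(A_2-A_1),\qquad f_0=v(q_2-q_1),\qquad\mu=0 .$$
Then \eqref{sources} holds by Lemma \ref{gauss}. Let $Y$ be a test solution of $P_1$ or an element of $\mathcal N_{P_1}(t_0)$. The function $Y-u_2^Y$ has zero initial and boundary values, and $P_2(Y-u_2^Y)=(P_2-P_1)Y$. By \eqref{green},
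$$\ell(Y)=Y(x_0,t_0)-u_2^Y(x_0,t_0).$$
If $Y\in\mathcal N_{P_1}(t_0)$ vanishes for $t\geq s'$, then \eqref{H} and (BU) show that $u_2^Y=0$ for $t\geq s'$, so $\ell(Y)=0$. Thus Proposition \ref{point} applies to $P_1$ at each point of $Q$. It provides a function $\mathcal G$ on $Q$ such that
$$u_2^Y=\mathcal G\,Y\quad\text{in }Q\quad\text{for every test solution }Y\text{ of }P_1 .$$

Let $Y_0$ be the test solution with $P_1Y_0=\mathbf 1_{\mathcal O}$. By the strong maximum principle, $Y_0>0$ in $B\times(0,T]$ and $u_2^{Y_0}>0$ in $Q$. So $\mathcal G=e^\varphi$, with $\varphi=\log(u_2^{Y_0}/Y_0)\in W^{2,1}_{r,loc}(Q)$. For every test solution, the identity $e^{-\varphi}P_2(e^\varphi Y)-P_1Y=0$ reads
\begin{equation}\label{conj}
(A_2-A_1-2\nabla\varphi)\cdot\nabla Y+\big(q_2-q_1+\pd_t\varphi-\Delta\varphi-|\nabla\varphi|^2+A_2\cdot\nabla\varphi\big)Y=0.
\end{equation}
By Lemma \ref{jets}, near each point of $Q$ there are $n+1$ test solutions for which the vectors $(Y,\nabla Y)$ are linearly independent. Hence both coefficients in \eqref{conj} vanish almost everywhere, which is \eqref{gauge}. In particular $\nabla\varphi$ is bounded. Finally $(e^\varphi-1)Y_0\in L^2(0,T;H^1_0(\Omega))$, and $Y_0(\cdot,t)$ is positive and $\mathcal C^1$ on $\overline\Omega$. Therefore $\varphi=0$ on $\Sigma$, and $\varphi\in L^\infty(0,T;W^{1,\infty}(\Omega))$.\qed

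\subsection{Proof of Corollaries \ref{c1} and \ref{c2}}
Under the assumption of Corollary \ref{c1}, let $g\in\K_1$. Then $u_2^g(\cdot,T)$ vanishes to infinite order at $x_*$, so $g\in\K_2$ by (UC). Theorem \ref{t1} gives a gauge $\varphi$. By \eqref{gauge2} with $g=Y_0$, the function $\varphi(\cdot,T)$ vanishes to infinite order at $x_*$. If $q_1=q_2$, then
$$\pd_t\varphi-\Delta\varphi+(A_1+\nabla\varphi)\cdot\nabla\varphi=0\quad\text{in }Q,\qquad\varphi=0\quad\text{on }\Sigma,$$
and (UC) and (BU) give $\varphi=0$. If $\nabla\cdot A_1=\nabla\cdot A_2$, then $\Delta\varphi=0$, and again $\varphi=0$.

For Corollary \ref{c2}, note that $u_1^g-u_2^g$ solves the heat equation with an $L^2$ source and zero data. Hence $\Delta(u_1^g-u_2^g)\in L^2(Q)$, and its normal derivative is defined in $L^2(0,T;H^{-1/2}(\pd\Omega))$. Let $Y\in\mathcal N_{P_1}(t_0)$ with $t_0<T$. For $t$ near $T$ we have $u_1^Y=0$, so $u_2^Y$ has zero Cauchy data on $\gamma$. Its extension by zero across a small part of $\gamma$ is a weak solution which vanishes on an open set. By (UC), $u_2^Y=0$ for $t$ near $T$. Thus \eqref{H} holds, and the proof of Theorem \ref{t1} applies.\qed

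\subsection{Proof of Theorem \ref{t2}}
Let $L$ be the $L^1$ space on $\pd\Omega\times(0,t_0)$ with norm $\norm\cdot_{x_0,t_0}$. For the pairing $\langle\mu,g\rangle=\iint\mu g\,dSdt$, its dual consists of the functions $\mu$ satisfying \eqref{sources}. By Lemma \ref{poisson} and the Hahn--Banach theorem there is $\mu_0\in L^*$ such that $\langle\mu_0,g\rangle=u^g(x_0,t_0)$ for $g\in\W$. It is nonzero by Lemma \ref{jets}, and it annihilates $\K^{t_0}_{A,q}$ by (BU).

We claim that it spans the annihilator. Let $\mu\in L^*$ annihilate $\K_{A,q}^{t_0}$. This set contains $\mathcal N_P(t_0)$, so Proposition \ref{point} gives $c$ such that $\mu_1=\mu-c\mu_0$ annihilates every test solution. Let $z$ be the weak solution of the adjoint equation $P^*z=\mu_1dS$ in $B\times(0,t_0)$ with zero final and boundary values. For every test solution,
$$\int_0^{t_0}\!\!\int_Bz\,PY\,dxdt=\langle\mu_1,Y\rangle=0 .$$
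Since $PY$ can be any element of $\mathcal C_0^\infty((B\setminus\overline\Omega)\times(0,t_0))$, we have $z=0$ outside $\overline\Omega$. Thus $z$ has zero trace on $\pd\Omega$ and solves the homogeneous adjoint problem in $\Omega$. Hence $z=0$ and $\mu_1=0$, which proves the claim.

By the Hahn--Banach theorem, the distance in $L$ from $g$ to $\K^{t_0}_{A,q}$ equals $|\langle\mu_0,g\rangle|/\norm{\mu_0}_{L^*}$. This is \eqref{formula}.\qed

\smallskip
The coefficients are obtained from \eqref{formula} as follows. Denote its left hand side by $D(g)$, and let $g_0(x,t)=t$. For $g\in\X$ choose $C$ such that $g+Cg_0\geq0$. By the maximum principle,
$$h^g:=\frac{u^g}{u^{g_0}}=\frac{D(g+Cg_0)}{D(g_0)}-C$$
at each point of $Q$. These known functions satisfy
$$\hat A\cdot\nabla h^g=\Delta h^g-\pd_th^g,\qquad\hat A:=A-2\nabla\log u^{g_0}.$$
By Lemma \ref{jets} and density, their gradients span $\R^n$ at each point. So $\hat A$ is found by solving a linear system. It is gauge invariant by \eqref{gauge2}. It also determines the gauge class: if $\hat A_1=\hat A_2$, then $\varphi=\log(u_2^{g_0}/u_1^{g_0})$ satisfies the first relation in \eqref{gauge}, and \eqref{conj} with $Y=u_1^{g_0}$ gives the second.

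\section{Application to the recovery of nonlinear terms}

\subsection{Linearization procedure}
Let $\mathcal E=\{g\in W^{2,1}_r(Q):\ g(\cdot,0)=0\}$, in which $\X$ is dense. Since $r>n+2$, the map $u\mapsto F(x,t,u,\nabla u)$ is smooth from $W^{2,1}_r(Q)$ to $L^r(Q)$. By the implicit function theorem and the linear $W^{2,1}_r$ theory, $g\mapsto u_j^g\in W^{2,1}_r(Q)$ is defined and smooth on a neighborhood of $\X$ in $\mathcal E$. Its derivative at $g$ in the direction $h$, denoted by $\dot u_j^g[h]$, is the solution of \eqref{ibvp} with Dirichlet data $h$ and bounded coefficients
$$A_j^g=\pd_pF_j(x,t,u_j^g,\nabla u_j^g),\qquad q_j^g=\pd_zF_j(x,t,u_j^g,\nabla u_j^g).$$
By interior regularity, $u_j^{g+\sigma h}(x,t)$ is smooth in $(x,t,\sigma)\in Q\times\R$ for $g,h\in\X$.

Differentiating \eqref{snap} gives $\dot u_1^g[h]=\dot u_2^g[h]$ on $\omega\times\{T\}$ for $h\in\X$, and by density for $h\in\W$. By Corollary \ref{c1} and \eqref{gauge2}, for each $g\in\X$ there is $\varphi_g$ such that
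\begin{equation}\label{lin}\dot u_2^g[h]=e^{\varphi_g}\,\dot u_1^g[h]\quad\text{in }Q,\qquad h\in\X.\end{equation}

\subsection{Proof of Theorem \ref{t4}}
Fix $(x_0,t_0)\in Q$ and write $U_j(g)=u_j^g(x_0,t_0)$. We first show that $U_2$ is a function of $U_1$. Let $g_0,g_1\in\X$ satisfy $U_1(g_0)=U_1(g_1)$. Choose $h\in\X$, depending only on $t$, with $h\geq|g_1-g_0|$ and $h(t_0)>0$. Put
$$g_{s,\sigma}=g_0+s(g_1-g_0)+\sigma h,\qquad0\leq s\leq1,\quad\sigma\in\R .$$
The strong maximum principle gives $\pd_\sigma U_1(g_{s,\sigma})>0$. The comparison principle gives $U_1(g_{s,-1})\leq U_1(g_0)\leq U_1(g_{s,1})$. So there is a unique $\sigma(s)$ with $U_1(g_{s,\sigma(s)})=U_1(g_0)$. It is smooth in $s$, and $\sigma(0)=\sigma(1)=0$. By \eqref{lin}, $U_2$ is also constant along this curve. Hence $U_2(g_0)=U_2(g_1)$.

This defines $\Psi$ on $\mathcal R$ with $u_2^g=\Psi(x,t,u_1^g)$. For $g\in\X$ and $h$ as above, $(x,t,\sigma)\mapsto(x,t,u_1^{g+\sigma h}(x,t))$ is a local diffeomorphism near $(x_0,t_0,0)$. Therefore $\mathcal R$ is open and $\Psi$ is smooth. By \eqref{lin}, $\Psi_z(x,t,u_1^g)=e^{\varphi_g}>0$. Inserting $u_2^g=\Psi(x,t,u_1^g)$ in \eqref{nl} gives \eqref{law}.

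We now prove (i). If $\pd_zF_1$ and $\pd_pF_1$ are bounded, the map $\mathcal J(g)=(u_1^g,\nabla u_1^g)(x_0,t_0)$ is defined and smooth on all of $\mathcal E$. By Lemma \ref{jets} there is $C$, independent of $g$, such that each $\theta\in\R^{1+n}$ equals $\mathcal J'(g)h$ for some $h\in\mathcal E$ with $\norm h\leq C|\theta|$. Given $\theta$, put $e(g)=|\mathcal J(g)-\theta|$. Ekeland's variational principle provides $g\in\mathcal E$ such that
$$e(g')\geq e(g)-\frac1{2C}\norm{g'-g},\qquad g'\in\mathcal E .$$
Take $g'=g+sh$, where $\mathcal J'(g)h=\theta-\mathcal J(g)$ and $\norm h\leq Ce(g)$. Then $(1-s)e(g)+o(s)\geq(1-s/2)e(g)$ as $s\to0^+$, so $e(g)=0$. Thus $\mathcal J$ is onto, and $\mathcal J(\X)$ is dense in $\R^{1+n}$. The set $U_1(\X)$ is then a dense interval, so $\mathcal R=Q\times\R$. By continuity \eqref{law} holds everywhere.

Under the assumptions of (ii) we have either $q_1^g=q_2^g=0$ or $A_1^g=A_2^g=0$. The last statement of Corollary \ref{c1} shows that the linearized equations coincide. Hence $u_2^g-u_1^g$ does not depend on $g\in\X$. It vanishes for $g=0$, so $\Psi=z$.\qed

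\section{Invisible convection terms}

In this section we prove Theorem \ref{t3}. The convection term will have the form $A=(\mathsf a(x_1,t),0,\dots,0)$. Expanding solutions in the Dirichlet eigenfunctions of $\Omega'$, and removing the corresponding exponential factors in time, reduces (i) to the same statement on the interval $(0,\pi)$. We write $x$ for $x_1$.

Let $\chi\neq0$ be a Gevrey function of order $3/2$ with compact support in $(0,T)$. Put
$$a(x,t)=e^{-t}\sin x,\qquad b(x,t)=\sum_{k\geq0}(-1)^k\chi^{(k+1)}(t)\frac{(x-\pi)^{2k+1}}{(2k+1)!}.$$
The series converges with all its derivatives. We have $a_t=a_{xx}$, $b_t=-b_{xx}$, $b(\pi,t)=0$ and $b_x(\pi,t)=\chi'(t)$. For a solution $y$ of the heat equation with $y(\pi,t)=0$, and for the constant solution $1$, we define
$$I[y]=\int_\pi^xb\,y\,dx',\qquad I[1]=\int_\pi^xb\,dx'-\chi(t).$$
In both cases $I[y]$ vanishes near $t=0$ and $t=T$, and
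\begin{equation}\label{pot}\pd_xI[y]=by,\qquad\pd_tI[y]=by_x-b_xy,\qquad(\pd_t-\pd_x^2)I[y]=-2b_xy.\end{equation}
Replacing $\chi$ by a small multiple, we may assume that $\tau=1+I[a]$ is positive. We set
$$\tilde a=a/\tau,\qquad q=-2(\tilde ab)_x,\qquad Vy=y-\tilde a\,I[y].$$
Applying $\pd_t-\pd_x^2$ to the identity $\tau\tilde a=a$ and using \eqref{pot}, we get $(\pd_t-\pd_x^2+q)\tilde a=0$. It follows that
$$(\pd_t-\pd_x^2+q)(\tilde aI[y])=-2\tilde ab_xy-2\tilde a_xby=qy,$$
and hence $(\pd_t-\pd_x^2+q)Vy=0$.

Since $a$ vanishes at $x=0$ and $x=\pi$, we have $Vy=y$ at both ends. We also have $Vy=y$ near $t=0$ and $t=T$. If $y(\pi,t)=0$, then $\tilde a$ and $I[y]$ both vanish at $x=\pi$, so $\pd_xVy=\pd_xy$ there. Thus the potential $q$ is invisible for the data in (i).

To obtain a convection term, let $h=V1$. For small $\chi$ it is positive. It equals $1$ at both ends and near $t=0$ and $t=T$. Put $\mathsf a=-2h_x/h$. If $y(\pi,t)=0$, then $u=Vy/h$ solves $u_t-u_{xx}+\mathsf au_x=0$. It has the same initial, boundary and final values as $y$, and the same derivative at $x=\pi$. This proves (i).

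Suppose that \eqref{gauge} holds with $(A_1,q_1)=(0,0)$, $(A_2,q_2)=(A,0)$ and a smooth $\varphi$. Then $e^{-\varphi}=c(t)h$ for some positive $c$, and $e^{-\varphi}$ solves the heat equation. Hence $q=c'/c$ depends only on $t$, so $\tilde ab$ is affine in $x$. It vanishes at both ends, so $b=0$, which contradicts $\chi\neq0$. This proves (ii).\qed

\begin{thebibliography}{99}
\bibitem{AAC}{\sc E. Alberola, N. Aroua, P. Caro}, {\em The initial-to-final inverse problem for the heat operator}, arXiv:2608.17645.
\bibitem{AV}{\sc G. Alessandrini and S. Vessella}, {\em Remark on the strong unique continuation property for parabolic operators}, Proc. Amer. Math. Soc., \textbf{132} (2004), 499--501.
\bibitem{Ar}{\sc D. G. Aronson}, {\em Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa, \textbf{22} (1968), 607--694.
\bibitem{Bu}{\sc L. Buisson}, {\em Recovery of coefficients for a convection-diffusion equation from partial data}, arXiv:2607.13778.
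\bibitem{CaK}{\sc P. Caro and Y. Kian}, {\em Determination of convection terms and quasi-linearities appearing in diffusion equations}, arXiv:1812.08495.
\bibitem{CKP}{\sc S. Cho, P. Kim, H. Park}, {\em Two-sided estimates on Dirichlet heat kernels for time-dependent parabolic operators with singular drifts in $C^{1,\alpha}$-domains}, J. Diff. Equat., \textbf{252} (2012), 1101--1145.
\bibitem{CK}{\sc M. Choulli and Y. Kian}, {\em Logarithmic stability in determining the time-dependent zero order coefficient in a parabolic equation from a partial Dirichlet-to-Neumann map. Application to the determination of a nonlinear term}, J. Math. Pures Appl., \textbf{114} (2018), 235--261.
\bibitem{DFGZ}{\sc A. Doubova, E. Fern\'andez-Cara, M. Gonz\'alez-Burgos, E. Zuazua}, {\em On the controllability of parabolic systems with a nonlinear term involving the state and the gradient}, SIAM J. Control Optim., \textbf{41} (2002), 798--819.
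\bibitem{EKPV}{\sc L. Escauriaza, C. E. Kenig, G. Ponce, L. Vega}, {\em Hardy uncertainty principle, convexity and parabolic evolutions}, Comm. Math. Phys., \textbf{346} (2016), 667--678.
\bibitem{ESS}{\sc L. Escauriaza, G. Seregin, V. \v Sver\'ak}, {\em Backward uniqueness for parabolic equations}, Arch. Ration. Mech. Anal., \textbf{169} (2003), 147--157.
\bibitem{Fe}{\sc A. Feizmohammadi}, {\em An inverse boundary value problem for isotropic nonautonomous heat flows}, arXiv:2203.13742.
\bibitem{FKU1}{\sc A. Feizmohammadi, Y. Kian, G. Uhlmann}, {\em An inverse problem for a quasilinear convection-diffusion equation}, Nonlinear Anal., \textbf{222} (2022), 112921.
\bibitem{FKU2}{\sc A. Feizmohammadi, Y. Kian, G. Uhlmann}, {\em Partial data inverse problems for reaction-diffusion and heat equations}, arXiv:2406.01387.
\bibitem{IY}{\sc O. Yu. Imanuvilov and M. Yamamoto}, {\em Carleman inequalities for parabolic equations in Sobolev spaces of negative order and exact controllability for semilinear parabolic equations}, Publ. Res. Inst. Math. Sci., \textbf{39} (2003), 227--274.
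\bibitem{I1}{\sc V. Isakov}, {\em Completeness of products of solutions and some inverse problems for PDE}, J. Diff. Equat., \textbf{92} (1991), 305--316.
\bibitem{I2}{\sc V. Isakov}, {\em Inverse parabolic problems with the final overdetermination}, Comm. Pure Appl. Math., \textbf{44} (1991), 185--209.
\bibitem{I3}{\sc V. Isakov}, {\em On uniqueness in inverse problems for semilinear parabolic equations}, Arch. Ration. Mech. Anal., \textbf{124} (1993), 1--12.
\bibitem{KKLO}{\sc Y. Kian, Y. Kurylev, M. Lassas, L. Oksanen}, {\em Unique recovery of lower order coefficients for hyperbolic equations from data on disjoint sets}, J. Diff. Equat., \textbf{267} (2019), 2210--2238.
\bibitem{KLL}{\sc Y. Kian, T. Liimatainen, Y.-H. Lin}, {\em On determining and breaking the gauge class in inverse problems for reaction-diffusion equations}, Forum Math. Sigma, \textbf{12} (2024).
\bibitem{KU}{\sc Y. Kian and G. Uhlmann}, {\em Recovery of nonlinear terms for reaction diffusion equations from boundary measurements}, Arch. Ration. Mech. Anal., \textbf{247} (2023).
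\bibitem{LSU}{\sc O. A. Ladyzhenskaja, V. A. Solonnikov, N. N. Ural'tzeva}, {\em Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., Providence, RI, 1968.
\bibitem{LLS}{\sc M. Lassas, T. Liimatainen, M. Salo}, {\em The Poisson embedding approach to the Calder\'on problem}, Math. Ann., \textbf{377} (2020), 19--67.
\bibitem{LO}{\sc M. Lassas and L. Oksanen}, {\em Inverse problem for the Riemannian wave equation with Dirichlet data and Neumann data on disjoint sets}, Duke Math. J., \textbf{163} (2014), 1071--1103.
\bibitem{LM}{\sc J.-L. Lions and B. Malgrange}, {\em Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques}, Math. Scand., \textbf{8} (1960), 277--286.
\bibitem{LP}{\sc B. Liu and A. Purohit}, {\em Recovery of time-dependent coefficients for the convection-diffusion equation on conformally transversally anisotropic manifolds from partial data}, arXiv:2608.04970.
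\bibitem{MS}{\sc V. B. Matveev and M. A. Salle}, {\em Darboux transformations and solitons}, Springer-Verlag, Berlin, 1991.
\bibitem{OA}{\sc OpenAI}, {\em Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, 2026, github.com/openai/math.
\bibitem{Ra}{\sc A. G. Ramm}, {\em An inverse problem for the heat equation}, arXiv:math-ph/0102029.
\bibitem{Ri}{\sc L. Riahi}, {\em Comparison of Green functions and harmonic measures for parabolic operators}, Potential Anal., \textbf{23} (2005), 381--402.
\bibitem{SV}{\sc S. K. Sahoo and M. Vashisth}, {\em A partial data inverse problem for the convection-diffusion equation}, arXiv:1901.08026.
\bibitem{Ty}{\sc A. Tychonoff}, {\em Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur}, Mat. Sb., \textbf{42} (1935), 199--216.
\end{thebibliography}
\end{document}
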